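# Late points of random walk in total variation: the sharp threshold and the lamplighter profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run a random walk on the discrete torus of dimension $d\ge3$ for $\alpha$ times its expected cover time. Miller and Sousi asked whether there is a sharp threshold in $\alpha$ above which the unvisited set is close in total variation to an i.i.d. field. We prove that there is, in every dimension $d\geq 3$, and we compute the distance in the critical window. We also give a Poisson cluster description that extends below the threshold, and we find the cutoff window and limit profile of the lamplighter walk on the torus. The proofs adapt the "clothesline" conditioning of Alves and Popov.

## 1. Introduction

Fix $d\ge3$. Let $\mathbb T=(\mathbb Z/N\mathbb Z)^d$ and $V=N^d$. Let $X$ be either the discrete-time simple random walk on $\mathbb T$ or its lazy version, with holding probability $1/2$. Write $\mathbb P_x$ for its law from $x$, and $\mathbb P$ for its law from a uniform point. Let $g(\cdot)$ and $\operatorname{cap}$ be the Green function and capacity of the same walk on $\mathbb Z^d$, and put $g=g(0)$. Set
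$$U_t=\mathbb T\setminus X[0,t],\qquad p_t=\mathbb P(0\in U_t).$$
The expected cover time is asymptotic to $gV\log V$. We call $t=t_N$ **$\alpha$-late** if $t/(gV\log V)\to\alpha$. In that case $p_t=V^{-\alpha+o(1)}$. Let $\mathrm{Ber}(p)$ be the random set containing each site independently with probability $p$.

Let $r$ be the return probability of the non-lazy simple random walk on $\mathbb Z^d$. It equals $0.3405\ldots$ for $d=3$ and decreases with $d$. Put
$$\alpha_*=\frac{1+r}{2},\qquad \alpha_c=\max\Big\{\frac12,\frac2d\Big\}.$$
Then $\alpha_c<\alpha_*$ for every $d\geq3$. For $d=3$ this uses $r>1/3$.

### Previous results

Belius [B] proved a Poisson limit for the last points to be covered, where $\alpha=1$. For $\alpha<1$ the following is known.

* Miller and Sousi [MS] showed that the total variation distance between $U_t$ and a Bernoulli field tends to $1$ for $\alpha<\alpha_*$. They showed that it tends to $0$ for $\alpha>\alpha_1(d)$, where $\alpha_1(d)<1$ tends to $1$ as $d\to\infty$. Their Question 1 asks whether there is a single threshold.
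* Olesker-Taylor and Sousi [OS] improved the sufficient condition to $\alpha>\frac34(d-\frac23)/(d-1)$. To my knowledge this is the best result in total variation. It leaves the gap $[0.670\ldots,\,0.875]$ for $d=3$, and a gap tending to $[1/2,3/4]$ as $d\to\infty$.
* Prévost, Rodriguez and Sousi [PRS] proved that $\alpha_*$ is the threshold for a weaker, *sprinkled* comparison. In it, $U_t$ is sandwiched between two Bernoulli fields of different densities. They also gave a sprinkled cluster description for $\alpha>1/2$. Their total variation threshold $\alpha_{**}$, defined by comparison with $\mathrm{Ber}(p_t)$, remained undetermined.

For the lamplighter walk on $\mathbb T$, Miller and Peres [MP] proved cutoff at half the cover time, answering a question of Peres and Revelle [PR]. Their theorem gives neither the window nor the profile, and I know of no later result that does.

### New results

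**Theorem 1 (sharp threshold).** Start $X$ at any point, or at a uniform point.

(a) If $t$ is $\alpha$-late with $\alpha>\alpha_*$, then $d_{TV}(U_t,\mathrm{Ber}(p_t))\to0$.

(b) If $t=gV(\alpha_*\log V+\gamma+o(1))$ with $\gamma\in\mathbb R$, then
$$d_{TV}(U_t,\mathrm{Ber}(p_t))\longrightarrow 1-\exp\big(-d\,e^{-\gamma/\alpha_*}\big).$$

For $\alpha<\alpha_*$ the distance is known to tend to $1$ ([MS, Theorem 1.1], [PRS, Theorem 1.1(iii)]). So Theorem 1 answers the question of Miller and Sousi, and shows that $\alpha_{**}=\alpha_*$.

We deduce Theorem 1 from a description of $U_t$ that also holds below $\alpha_*$. All distances are in the $\ell^\infty$ metric. Given an integer $D\geq1$, let $\mathcal A$ be the family of sets $A\subset\mathbb T$ with $1\le|A|\le4$ and diameter at most $D$. Let $\hat A$ be the set of sites within distance $D$ of $A$. We call $A\in\mathcal A$ a **cluster** of $U$ if $U\cap\hat A=A$.

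**Theorem 2 (Poisson clusters).** Let $t$ be $\alpha$-late with $\alpha>\alpha_c$. There are $D$ and $c>0$, depending only on $d$ and $\alpha$, with the following property. Put $w(A)=\mathbb P(A\text{ is a cluster of }U_t)$. Select each $A\in\mathcal A$ independently with probability $1-e^{-w(A)}$, and let $\Pi$ be the union of the selected sets. Then, for every starting point and all large $N$,
$$d_{TV}(U_t,\Pi)\le N^{-c}.$$
Moreover, $w(A)=(1+o(1))e^{-t\operatorname{cap}(A)/V}$ uniformly in $A\in\mathcal A$.

**Theorem 3 (the last $n$ points).** Let $\alpha_*<\alpha<1$ and $n=\lceil V^{1-\alpha}\rceil$. Under $\mathbb P$, the set of the last $n$ sites to be visited is within $o(1)$ in total variation of a uniform $n$-subset of $\mathbb T$.

By [MS, Theorem 1.2], this fails for $\alpha<\alpha_*$.

The lamplighter walk has state space $\{\pm1\}^{\mathbb T}\times\mathbb T$. At each step the walker makes a lazy move, and the lamps at its old and new positions are resampled uniformly. Let $d^\diamond(t)$ be its total variation distance from the uniform law at time $t$. By symmetry, this does not depend on the initial state.

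**Theorem 4 (lamplighter profile).** Let $g$ be that of the lazy walk, and let $\Phi$ be the standard normal distribution function. If $t=gV(\frac12\log V+\gamma+o(1))$, then
$$d^\diamond(t)\longrightarrow 2\Phi\big(\tfrac12e^{-\gamma}\big)-1 .$$

### Method

To decouple random interlacements conditionally, Alves and Popov [AP] condition on the endpoints of excursions, which they call the *clothesline*. The paths hanging from it are independent. Their effect is controlled by a soft local time [PT], a sum of functions of the endpoints that is concentrated for all but a rare set of clotheslines. Conditioning on excursion endpoints also appears in [MP, MS, OS].

We use a clothesline in time: the positions of the walk at multiples of a polylogarithmic time $L$. Given these positions, $U_t$ has short-range dependence everywhere on the torus at once. The Chen–Stein method, used for late points in [OS, PRS], then shows that the clusters are nearly Poisson with a *random* intensity.

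The main step is to remove the randomness of this intensity. Bounding it above and below would give only a sprinkled statement. Instead, we reveal the clothesline in blocks, so that the intensity becomes a martingale. A centred perturbation changes a Poisson law only at second order, and that order is governed by the intersections of two independent walks. The resulting errors are summable when $\alpha>\alpha_c$.

## 2. Preliminaries

Throughout, $N$ is large and all times are $O(V\log V)$. Constants $c,C$ may depend on $d$ and on fixed parameters. Put
$$L=\lceil(\log N)^{8d+16}\rceil,$$
and let $b$ be the least multiple of $L$ exceeding $N^2\log^2N$.

**Heat kernel.** The *equilibrium law* is the uniform law on $\mathbb T$, unless the walk is non-lazy and $N$ is even. In that periodic case there are two equilibrium laws, the uniform laws on the two parity classes. The transition kernel $q_s$ satisfies the standard bounds
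$$q_s(x,y)\le C\big((1+s)^{-d/2}+V^{-1}\big),\tag{1}$$
$$q_s(x,\cdot)=(1+O(\varepsilon))\,\nu(\cdot)\quad\text{for }s\ge b,\qquad\varepsilon=e^{-c\log^2N}.\tag{2}$$
Here $\nu$ is the equilibrium law of the appropriate parity.

**Capacity.** Let $H_A$ and $H_A^+$ be the first times, respectively $\ge0$ and $\ge1$, at which the walk is in $A$. On $\mathbb Z^d$, put $e_A(a)=P_a(H_A^+=\infty)$, so that $\operatorname{cap}(A)=\sum_{a\in A}e_A(a)$. We need three consequences of the last-exit decomposition (see [LL]).

**(C1)** We have $\operatorname{cap}\{0\}=1/g$ and $\operatorname{cap}\{0,z\}=2/(g+g(z))$. The ratio $g(z)/g$ is the probability of hitting $0$ from $z$. It equals $r$ for the $2d$ neighbours of $0$, is smaller for every other $z\ne0$, and tends to $0$ as $z\to\infty$. In particular, a pair of neighbours has capacity $1/(g\alpha_*)$.

**(C2)** If $|A|=5$, then $\operatorname{cap}(A)\ge 5/(g(1+4r))>2/g$. To see this, sum the identity $\sum_{a\in A} g(x-a)e_A(a)=1$ over $x\in A$.

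**(C3)** If $|A|\le4$ and $y\notin A$, then
$$\operatorname{cap}(A\cup\{y\})-\operatorname{cap}(A)=e_{A\cup\{y\}}(y)\,P_y(H_A=\infty)>0.$$
Positivity holds because one of the $2d\geq6$ coordinate rays from $y$ misses $A$.

**Chen–Stein** [AGG, Theorem 2]. Let $(I_i)$ be a finite family of indicators. Suppose each $i$ has a neighbourhood $\mathcal N_i\ni i$ such that $I_i$ is independent of $(I_j)_{j\notin\mathcal N_i}$. Then $(I_i)$ is within $C(b_1+b_2)$ in total variation of independent Poisson variables with the same means. Here $C$ is absolute, and
$$b_1=\sum_i\sum_{j\in\mathcal N_i}\mathbb EI_i\,\mathbb EI_j,\qquad b_2=\sum_i\sum_{j\in\mathcal N_i\setminus\{i\}}\mathbb E[I_iI_j].$$

Call $A\subset\mathbb T$ **small** if $|A|\le5$ and its diameter is at most $\sqrt N$. We identify small sets with subsets of $\mathbb Z^d$. The next estimates are of a standard type.

**Lemma 5.** The following hold uniformly over non-empty small sets $A$ and equilibrium laws $\nu$.

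(a) For $1\le s\le V$,
$$\mathbb P_\nu(H_A\le s)=\frac sV\Big(\operatorname{cap}(A)+O\big((s\wedge N)^{-1/2}+s/V\big)\Big).$$

(b) $\mathbb P(H_A=s)\le CV^{-1}\,\mathbb P(H_A>s)$.

(c) For every $x$, we have $\mathbb P_x(H_A>s)\le(1+o(1))e^{-s\operatorname{cap}(A)/V}$. This is an asymptotic equality if $\operatorname{dist}(x,A)\ge L$, and also under $\mathbb P$.

*Proof.* Let $Z(s)=\mathbb P(H_A>s)$, with $Z(s)=1$ for $s<0$. Time reversal gives
$$Z(s-1)-Z(s)=\frac1V\sum_{a\in A}\mathbb P_a(H_A^+>s).\tag{3}$$
In the periodic case one step exchanges the two equilibrium laws. Hence, in all cases,
$$Z(s+1)\le\mathbb P_\nu(H_A>s)\le Z(s-1).\tag{4}$$

(a) Up to time $J=\lfloor N/2\rfloor$, returns to $A$ are the same as on $\mathbb Z^d$. Together with (1), this gives
$$\mathbb P_a(H_A^+>j)=e_A(a)+O\big(((1+j)\wedge N)^{-1/2}+j/V\big).\tag{5}$$
Sum (3) over the times $0,\dots,s$ and use (4).

(b) By (2)–(4), $Z(s-1)-Z(s)\le10V^{-1}Z(s-1-b)$. Suppose that $Z(j)\ge(1-20/V)Z(j-1)$ for all $j<s$. Since $b=o(V)$, this implies $Z(s-1-b)\le2Z(s-1)$. So the supposed inequality also holds for $j=s$, and (b) follows by induction.

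(c) By (b), (2) and (4), for every $x$ and $b\le j\le 3b$,
$$\mathbb P_x(\text{no visit to $A$ during }[j,s])=(1+O(b/V))Z(s).\tag{6}$$
Let $s\ge2b$ and $a\in A$. The event $\{H_A^+>s\}$ is contained in the event of no visit during $[1,J]\cup[2b,s]$. By (5), (6) and (b), the latter has $\mathbb P_a$-probability $(e_A(a)+O(N^{-1/2}))Z(s)$.

On the difference of these two events there is a visit during $(J,2b)$ and none during $[3b,s]$. This has probability $O(N^{-1/2})Z(s)$, by (1) and (6). So (3) becomes
$$Z(s-1)-Z(s)=V^{-1}\big(\operatorname{cap}(A)+O(N^{-1/2})\big)Z(s).$$
Since $Z(2b)=1-o(1)$, we obtain $Z(s)=(1+o(1))e^{-s\operatorname{cap}(A)/V}$.

The upper bound for $\mathbb P_x$ now follows from (6) with $j=b$. For the lower bound, subtract the probability of a visit during $[0,b]$ and none during $[2b,s]$. If $\operatorname{dist}(x,A)\ge L$, no visit occurs before time $L$, so this probability is at most $C(L^{-1/2}+b/V)Z(s)$. ∎

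**Lemma 6.** Let $T\asymp N^\beta$ with $\beta>\max(2,d/2)$. Let $X,X'$ be independent walks with arbitrary starting points, and let $Y=\#\{(s,s')\in[0,2T]^2:X_s=X'_{s'}\}$. Then $\mathbb EY^2\le C(T^2/V)^2$.

*Proof.* Put $G=\sum_{s\le2T}q_s$. By (1),
$$\Gamma:=\sum_xG(0,x)^2\le\sum_{j\le4T}(j+1)q_j(0,0)\le CT^2/V .$$
Indeed, the first term of (1) contributes $O(\sqrt T)$ for $d=3$ and $O(\log T)$ for $d\ge4$. Both are $O(T^2/V)$.

Let $n_x,n'_x$ count the visits of the two walks to $x$ up to time $2T$. If $X_0=o$, then $\mathbb E[n_xn_y]\le(G(o,x)+G(o,y))G(x,y)$. Hence $\sum_{x,y}(\mathbb E[n_xn_y])^2\le4\Gamma^2$, and likewise for $X'$. By Cauchy–Schwarz,
$$\mathbb EY^2=\sum_{x,y}\mathbb E[n_xn_y]\,\mathbb E[n'_xn'_y]\le4\Gamma^2.\qquad∎$$

## 3. The clothesline

For a time horizon $t$, the **clothesline** is the $\sigma$-field
$$\mathcal C=\sigma\big(X_s:\ s\in(L\mathbb Z\cap[0,t])\cup\{t\}\big).$$
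Given $\mathcal C$, the pieces of path between consecutive clothesline times are independent bridges. Each stays within distance $L$ of its starting point. Therefore:

> Given $\mathcal C$, the restrictions of $U_t$ to sets at mutual distances greater than $2L$ are independent.

Let $A\subset B$ be small sets, with $A$ possibly empty. Put $\Delta=\operatorname{cap}(B)-\operatorname{cap}(A)$ and
$$\varphi_i=\mathbb P\big(X[(i-1)L,iL]\text{ meets $B$ but not $A$}\ \big|\ X_{(i-1)L},X_{iL}\big).$$
The sum $\sum_i\varphi_i$ plays the role of the soft local time in [AP]. The next lemma shows that it is rarely much smaller than its mean.

**Lemma 7.** For each fixed $m\ge1$, uniformly in $A,B,x$ and $s$,
$$\mathbb E_x\exp\Big(-m\sum_{i\le s/L}\varphi_i\Big)\le(1+o(1))\,e^{-m\Delta s/V}.$$

*Proof.* Call the $i$-th piece *atypical* if $q_L(X_{(i-1)L},X_{iL})<L^{-d/2-1/8}$. This depends only on its increments. Split according to whether its displacement exceeds $\sqrt L\log N$. By Chebyshev's inequality, the piece is atypical with probability at most
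$$(\log N)^{-2}+C(\log N)^dL^{-1/8}\le C(\log N)^{-2}.$$
Let $\psi_i=0$ for atypical pieces and $\psi_i=\varphi_i$ otherwise. We first estimate moments under an equilibrium law $\nu$, using $\nu\le2/V$.

*Mean.* Given its increments, a piece meets $B$ with probability at most $CL/V$. Applying Lemma 5(a) to $A$ and $B$, we get
$$\mathbb E_\nu\psi_i=(L/V)\big(\Delta+O(\log^{-2}N)\big).$$

*Squares.* A bridge from $y$ to $z$ is at $v$ at time $j$ with probability $q_j(y,v)q_{L-j}(v,z)/q_L(y,z)$. One of $j$ and $L-j$ is at least $L/2$, and the corresponding factor is at most $CL^{-d/2}$. So, with $G_L=\sum_{j\le L}q_j$,
$$\psi_i\le CL^{1/8}\sum_{v\in B}\big(G_L(X_{(i-1)L},v)+G_L(v,X_{iL})\big).$$
Also $\sum_yG_L(y,v)^2\le\sum_{j\le2L}(j+1)q_j(0,0)\le C\sqrt L$. Hence $\mathbb E_\nu\psi_i^2\le CL^{3/4}/V$.

*Cross terms.* Let $T_0\asymp N^{5/2}$ be a multiple of $L$. For $i\ne j$, conditional independence shows that $\mathbb E_\nu[\psi_i\psi_j]$ is at most the probability that both pieces meet $B$. So, by (1),
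$$\sum_{j:\,i<j\le T_0/L}\mathbb E_\nu[\psi_i\psi_j]\le\frac CV\sum_{u=0}^L\sum_{u'=L}^{T_0}\Big((1+u'-u)^{-3/2}+\frac1V\Big)\le\frac CV\Big(\sqrt L+\frac{LT_0}V\Big).$$

For $\Psi=\sum_{i\le T_0/L}\psi_i$, these estimates give
$$\mathbb E_\nu\Psi=(T_0/V)\big(\Delta+O(\log^{-2}N)\big),\qquad \mathbb E_\nu\Psi^2\le C(T_0/V)\log^{-2}N.$$
Since $e^{-z}\le1-z+z^2$ for $z\geq0$,
$$\mathbb E_\nu e^{-m\Psi}\le\exp\big(-(T_0/V)(m\Delta-C\log^{-2}N)\big).$$

Now cut $[0,s]$ into blocks of length $b+T_0$. Discard the first $b$ steps of each block, and discard the last incomplete block. By (2), the last bound applies to each block conditionally on the earlier ones, up to a factor $1+O(\varepsilon)$. The discarded time is $O(sb/T_0+T_0)=o(V)$, and $(s/V)\log^{-2}N=o(1)$. Multiplying the bounds proves the lemma. ∎

Put $a(B)=\mathbb P(B\subset U_t\mid\mathcal C)$. Taking $A=\emptyset$, we have $a(B)\le\prod_{i\le t/L}(1-\varphi_i)$. Hence, for small $B$ and fixed $m$,
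$$\mathbb E_x\,a(B)^m\le(1+o(1))\,e^{-mt\operatorname{cap}(B)/V}.\tag{7}$$

## 4. Proof of Theorem 2

Write $U=U_t$ and $p=p_t$. By Lemma 5(c), $p\sim e^{-t/(gV)}=V^{-\alpha+o(1)}$.

Since $\alpha>1/2$, facts (C1), (C2) and Lemma 5(c) allow us to fix $D$ so that
$$\max_x\mathbb P_x(B\subset U)\le V^{-1-c}\tag{8}$$
whenever the small set $B$ has five points or is a pair at distance greater than $D$.

Fix $\beta$ with $\max(2,d/2)<\beta<d\min(\alpha,1)$. This is possible because $\alpha>\alpha_c$. Let $T\asymp N^\beta$ be a multiple of $L$.

Up to translation, $\mathcal A$ contains a bounded number of shapes. So by (C3) we can fix $\delta>0$ such that, for all $A\in\mathcal A$ and $y\in\hat A\setminus A$,
$$pT\le N^{-2\delta},\qquad e^{-t(\operatorname{cap}(A\cup\{y\})-\operatorname{cap}(A))/V}\le N^{-2\delta}.\tag{9}$$

Let $I_A$ be the indicator that $A$ is a cluster of $U$. Then
$$\mathbf 1\{A\subset U\}-\sum_{y\in\hat A\setminus A}\mathbf 1\{A\cup\{y\}\subset U\}\le I_A\le\mathbf 1\{A\subset U\}.\tag{10}$$
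The asymptotic formula for $w(A)$ follows from (9), (10) and Lemma 5(c).

For a random vector $\Lambda\in[0,\infty)^{\mathcal A}$, let $\mathrm{Poi}(\Lambda)$ be the law of a vector whose coordinates, given $\Lambda$, are independent Poisson variables with means $\Lambda(A)$. In Steps 1–4, all probabilities refer to the walk started at a fixed point $o$.

### Step 1. A Poisson law with random intensity

Apply Chen–Stein to $(I_A)$ conditionally on $\mathcal C$. Let the neighbourhood of $A$ consist of all $A'\in\mathcal A$ within distance $3L$ of $A$.

By (7) and Cauchy–Schwarz, $\mathbb Eb_1\le CVL^dp^2$. Distinct clusters are at distance greater than $D$, so (8) gives $\mathbb Eb_2\le CL^dV^{-c}$. Therefore
$$d_{TV}\big((I_A)_{A\in\mathcal A},\mathrm{Poi}(\Lambda)\big)\le N^{-c},\qquad\text{where }\Lambda(A)=\mathbb E[I_A\mid\mathcal C].\tag{11}$$

By (8) again, with probability at least $1-N^{-c}$ the set $U$ contains no pair at distance in $(D,2D]$ and no five-point set of diameter at most $D$. In that case "distance at most $D$" is an equivalence relation on $U$, and its classes are clusters. So $U$ is the union of its clusters.

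It remains to prove that $d_{TV}(\mathrm{Poi}(\Lambda),\mathrm{Poi}(w))\le N^{-c}$.

### Step 2. A martingale and its good events

Let $K=\lceil t/T\rceil$ and $t_k=\min(kT,t)$. Let $\mathcal F_k$ be generated by the clothesline positions up to time $t_k$, and put
$$\Lambda_k(A)=\mathbb E[I_A\mid\mathcal F_k].$$
Then $\Lambda_K=\Lambda$, and $\Lambda_0$ is deterministic.

Fix $k<K$. For small $B$ define
$$a_k(B)=\mathbb P(X[0,t_k]\cap B=\emptyset\mid\mathcal F_k),\qquad M(B)=a_k(B)\,e^{-(t-t_k)\operatorname{cap}(B)/V}.$$
Let $\mathcal G_k\in\mathcal F_k$ be the event that, for all $A\in\mathcal A$ and $y\in\hat A\setminus A$,
$$M(A)\le N^\delta p,\qquad M(A\cup\{y\})\le N^{-\delta}M(A).$$
We claim that
$$\mathbb P(\mathcal G_k^c)\le V^{-2}.\tag{12}$$

Let $A\subset B$. If the $i$-th bridge avoids $A$ with probability $h$, it avoids $B$ with probability $h-\varphi_i\le he^{-\varphi_i}$. Multiplying over the bridges gives
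$$M(B)\le M(A)\,e^{-t\Delta/V}\exp\Big(\frac{\Delta t_k}V-\sum_{i\le t_k/L}\varphi_i\Big).$$
By Lemma 7 and Markov's inequality, the last factor exceeds $N^{\delta/2}$ with probability at most $2N^{-m\delta/2}$. Apply this to the $O(V)$ pairs $(\emptyset,A)$ and $(A,A\cup\{y\})$, with $m$ large. Since $M(\emptyset)=1$, (9) then gives (12).

Write $\lambda=\Lambda_k$. Call $A\in\mathcal A$ *far* if $\operatorname{dist}(X_{t_k},A)\ge L$. By the Markov property,
$$\mathbb P(B\subset U\mid\mathcal F_k)=a_k(B)\,\mathbb P_{X_{t_k}}(H_B>t-t_k).$$
So Lemma 5(c) and (10) show that, on $\mathcal G_k$,
$$\lambda(A)\le2M(A)\ \text{ for all }A,\qquad\lambda(A)\ge M(A)/4\ \text{ for far }A.\tag{13}$$

### Step 3. The martingale increments

Let $R=X[t_k,t_k+2T]$, continuing the walk beyond time $t$ if necessary. Put
$$\rho(A)=\mathbb P(R\cap\hat A\ne\emptyset\mid\mathcal F_{k+1}),\qquad\bar\rho(A)=\mathbb E[\rho(A)\mid\mathcal F_k].$$
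Since $|R|\le2T+1$, we have the deterministic bounds
$$\sum_A\rho(A)\le CT,\qquad\sum_A\bar\rho(A)\le CT.\tag{14}$$
We claim that the increment $\xi=\Lambda_{k+1}-\Lambda_k$ satisfies
$$|\xi(A)|\le CM(A)\big(\rho(A)+\bar\rho(A)\big).\tag{15}$$

Let $U^-$ be the set of sites not visited during $[0,t_k]\cup[t_k+2T,t]$. The second interval may be empty. Let $I_A^-$ be the indicator that $A$ is a cluster of $U^-$. If $I_A\ne I_A^-$, then $A\subset U^-$ and $R$ meets $\hat A$.

Given $\mathcal F_{k+1}$, the paths before and after $t_k$ are independent, and the law of the former depends only on $\mathcal F_k$. Use the Markov property at time $t_k+2T$, Lemma 5(c), and $T=o(V)$. This gives
$$\mathbb P(I_A\ne I^-_A\mid\mathcal F_{k+1})\le CM(A)\rho(A).$$

If $t_k+2T>t$, then $\mathbb E[I_A^-\mid\mathcal F_{k+1}]$ is $\mathcal F_k$-measurable. Otherwise it equals
$$\sum_xq_T(X_{t_{k+1}},x)f(x),$$
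where $f(x)$ is the probability that $I^-_A=1$, given $\mathcal F_k$, when the path on $[t_k+2T,t]$ is a walk started at $x$. The function $f$ is $\mathcal F_k$-measurable and at most $CM(A)$. By (2), the sum is $\nu(f)+O(\varepsilon M(A))$, where $\nu$ is determined by $X_{t_k}$.

Finally, $\hat A$ contains two neighbouring sites, so (2) gives $\rho(A)\ge1/(2V)\geq\varepsilon$. In both cases, therefore, $\Lambda_{k+1}(A)$ is within $CM(A)\rho(A)$ of an $\mathcal F_k$-measurable variable. Taking conditional expectations, $\Lambda_k(A)$ is within $CM(A)\bar\rho(A)$ of the same variable. This proves (15).

### Step 4. The cost of one increment

Condition on $\mathcal F_k$ and assume that $\mathcal G_k$ holds. We compare the conditional mixture $\mathrm{Poi}(\lambda+\xi)$ with the product law $\mathrm{Poi}(\lambda)$.

Under both laws, the coordinate $A$ has mean $\lambda(A)$. So we may ignore the coordinates with $\lambda(A)=0$. We may also ignore the $O(L^d)$ sets that are not far, at a cost of $CL^dN^\delta p$ in total variation. Let $\mathcal A'$ be the remaining family.

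Let $F_z$ be the density of Poisson$(\mu+z)$ with respect to Poisson$(\mu)$. A direct computation gives $\int F_zF_{z'}\,d\mathrm{Poisson}(\mu)=e^{zz'/\mu}$. Take two independent continuations of the walk from $X_{t_k}$, and mark the quantities belonging to the second with a prime. The standard two-copy formula for the $\chi^2$-divergence of a mixture, applied to the coordinates in $\mathcal A'$, reads
$$\chi^2=\mathbb Ee^S-1,\qquad S=\sum_{A\in\mathcal A'}\frac{\xi(A)\xi'(A)}{\lambda(A)}.$$

Since $\xi$ and $\xi'$ are independent and centred, $\mathbb ES=0$. By (13) and (15),
$$|S|\le CN^\delta p\sum_A\big(\rho(A)+\bar\rho(A)\big)\big(\rho'(A)+\bar\rho(A)\big).\tag{16}$$
By (14) and (9), this gives $|S|\le CN^\delta pT\le1$. Hence $e^S\le1+S+S^2$, and so $\chi^2\le\mathbb ES^2$.

Let $Q$ be the number of $A\in\mathcal A$ for which $\hat A$ meets both $R$ and $R'$. Expanding the product in (16) gives four sums, each of which is a conditional expectation of $Q$. By Jensen's inequality,
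$$\mathbb ES^2\le C(N^\delta p)^2\,\mathbb EQ^2.$$
Moreover,
$$Q\le C\sum_{|z|\le3D}\#\{(s,s')\in[t_k,t_k+2T]^2:X_s=X'_{s'}+z\}.$$
Lemma 6 therefore gives $\mathbb EQ^2\le C(T^2/V)^2$.

We have $d_{TV}\le\frac12\sqrt{\chi^2}$ and $L^d\le T^2/V$. Averaging over $\mathcal F_k$ and using (12), we obtain
$$d_{TV}\big(\mathrm{Poi}(\Lambda_{k+1}),\mathrm{Poi}(\Lambda_k)\big)\le CN^\delta p\,T^2/V+V^{-2}.$$
There are $K\le C(V/T)\log N$ steps. So, by (9),
$$d_{TV}\big(\mathrm{Poi}(\Lambda),\mathrm{Poi}(\Lambda_0)\big)\le CN^\delta pT\log N+V^{-1}\le N^{-c}.\tag{17}$$

### Step 5. The starting point

For a starting law $\mu$, let $w_\mu(A)=\mathbb E_\mu I_A$. Thus $\Lambda_0=w_o$.

Let $U^+$ be the set of sites not visited during $[2T,t]$. If $A$ is a cluster of exactly one of $U$ and $U^+$, then $A\subset U^+$ and $X[0,2T]$ meets $\hat A$. By Lemma 5(c), the expected number of such $A$ is at most $CpT$, for any starting law.

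Let $\nu$ be the equilibrium law that charges $o$. By (2), the laws of $U^+$ under $\mathbb P_o$ and $\mathbb P_\nu$ differ by $O(\varepsilon)$. Hence $\|w_o-w_\nu\|_1\le CpT$.

In the aperiodic case $w_\nu=w$. In the periodic case, replacing $[0,t]$ by $[1,t+1]$ exchanges the two equilibrium laws. This changes a bounded number of the $I_A$, and does so only if $X_0\notin X[1,t+1]$ or $X_{t+1}\notin X[0,t]$. Each of these events has probability $\mathbb P_0(H_0^+>t+1)$, which is at most $Cp$ by (3) and Lemma 5(b). Hence $\|w_\nu-w\|_1\le Cp$.

It follows that
$$d_{TV}(\mathrm{Poi}(\Lambda_0),\mathrm{Poi}(w))\le\|w_o-w\|_1\le CpT.$$
Together with (9), (17) and Step 1, this proves Theorem 2. ∎

## 5. Proof of Theorem 1

Since $\alpha_*>\alpha_c$, we may replace $U_t$ by $\Pi$. Write $p=p_t$ and $\zeta=e^{-t/(\alpha_*gV)}$. In both cases (a) and (b), $\zeta=O(1/V)$ and $\zeta=o(p)$.

By (C1), the total intensity of the $dV$ pairs of neighbours is $(1+o(1))dV\zeta$. It converges to $\mu$, where $\mu=0$ in case (a) and $\mu=de^{-\gamma/\alpha_*}$ in case (b).

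Every other $A\in\mathcal A$ with $|A|\ge2$ contains two points that are not neighbours. Its capacity is therefore at least $1/(g\alpha_*)+c$. So the total intensity of these sets tends to $0$.

The selected singletons form $\mathrm{Ber}(p')$, where $p'=1-e^{-w(\{0\})}$. By (10), $0\le p-p'\le C\zeta+p^2$. This bound is both $O(1/V)$ and $o(p)$. Hence
$$\chi^2\big(\mathrm{Ber}(p')\,\big|\,\mathrm{Ber}(p)\big)=\Big(1+\frac{(p-p')^2}{p(1-p)}\Big)^V-1\longrightarrow0.$$
With probability $e^{-\mu}+o(1)$, only singletons are selected. Therefore
$$\limsup d_{TV}(\Pi,\mathrm{Ber}(p))\le1-e^{-\mu}.$$

Conversely, $\Pi$ contains a pair of neighbours with probability at least $1-e^{-\mu}-o(1)$. The set $\mathrm{Ber}(p)$ contains one with probability at most $dVp^2\to0$. This gives the matching lower bound. ∎

## 6. Proof of Theorem 3

**Reduction.** Fix a large constant $h$. Let $t$ be the last time at which $Vp_t\ge n+h\sqrt n$, and put $p=p_t$. Then $t$ is $\alpha$-late, and $Vp=n+h\sqrt n+O(1)$ by (3). By Lemma 5(b) and $\alpha>2/d$,
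$$\mathbb P(U_{t-b}\ne U_t)\le V(p_{t-b}-p_t)\le Cbp\to0.$$

Condition on $X_0$. Apply Theorem 1(a) at time $t-b$, apply (2) to the next $b$ steps, and then average over $X_0$. This shows that, up to $o(1)$ in total variation, we may replace $U_t$ by a set $B\sim\mathrm{Ber}(p)$, and the walk after time $t$ by an *independent* walk with uniform start. We call this new walk $X$.

List the sites $x_1,\dots,x_V$ in the order in which $X$ discovers them. The indicators $\mathbf 1\{x_i\in B\}$ are i.i.d. and independent of $X$. When $|B|>n$, let $\ell$ be the first index such that exactly $n$ points of $B$ remain after $x_\ell$. Then $\ell$ is independent of $X$. Given $\ell$ and $X$, the last $n$ points form a uniform $n$-subset of $\mathbb T\setminus\{x_1,\dots,x_\ell\}$.

By Chebyshev's inequality, with probability at least $1-C/h^2-o(1)$ we have $n<|B|\le n+2h\sqrt n$ and $\ell\le4hV/\sqrt n$. Here $C$ is absolute. Since $h$ is arbitrary, it suffices to prove the following.

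**Claim.** Let $\ell=\ell_N\le4hV/\sqrt n$ be deterministic, and let $R=\{x_1,\dots,x_\ell\}$. The law of a uniform $n$-subset of $\mathbb T\setminus R$, averaged over $R$, is within $o(1)$ of the uniform law on $n$-subsets of $\mathbb T$.

**Truncation.** Fix $\eta>0$ and let $s=\lceil g\ell+\eta V/\sqrt n\rceil$. By Lemma 5(a), $\mathbb E|X[0,s]|\sim s/g$. Also, $|X[0,s]|$ is at most the size of the range of the lift of $X$ to $\mathbb Z^d$, which is $(1+o(1))s/g$ in probability [DE]. Since $|X[0,s]|/s$ is bounded, these two facts imply that it converges to $1/g$ in probability. So the event $\mathcal E=\{R\subset X[0,s]\}$ has probability tending to $1$.

**Second moment.** Let $u(j)=\binom{V-j}{n}\big/\binom Vn$. Restricted to $\mathcal E$, the law in the Claim has density
$$f(A)=\mathbb P(R\cap A=\emptyset,\ \mathcal E)/u(\ell)$$
with respect to the uniform law on $n$-subsets. With primes denoting an independent copy,
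$$\|f\|_2^2=\mathbb E\big[u(2\ell-|R\cap R'|);\ \mathcal E\cap\mathcal E'\big]\big/u(\ell)^2.$$

We have $u(j)=\prod_{i<n}(1-\frac j{V-i})$ and $\frac{1-2z}{(1-z)^2}\le1-z^2$ for $0\le z<1$. Hence $u(2\ell)/u(\ell)^2\le e^{-n\ell^2/V^2}$. For $j<2\ell$ we also have
$$\frac{u(j)}{u(j+1)}=\Big(1-\frac n{V-j}\Big)^{-1}\le e^\theta,\qquad \theta:=-\log\Big(1-\frac n{V-2\ell}\Big)\sim\frac nV.$$
Therefore
$$\|f\|_2^2\le e^{-n\ell^2/V^2}\max_{|F|=\ell}\mathbb E\,e^{\theta|F\cap X[0,s]|}.\tag{18}$$

Let $T=b\lceil\log N\rceil$, so that $\theta T\to0$ and $s/T\to\infty$. Cover $[0,s]$ by $(1+o(1))s/T$ consecutive blocks of $T$ times. Split each block into a *head*, consisting of its first $b$ times, and a *tail*. Count the sites of $F$ visited in each head and in each tail. Let $Y_1$ be the sum of these counts over the heads, and $Y_2$ their sum over the tails.

Given the earlier heads, the count in a head has mean at most $3\ell b/V$, by (2). Given the earlier tails, the count in a tail has mean at most $(1+o(1))\ell T/(gV)$, by (2) and Lemma 5(a). Every count $z$ lies in $[0,T]$, so $e^{2\theta z}\le1+(2+o(1))\theta z$. Since $\theta\ell s/V=O(1)$, we obtain
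$$\mathbb Ee^{2\theta Y_1}\le 1+o(1),\qquad\mathbb Ee^{2\theta Y_2}\le\exp\Big(\frac{2n\ell s}{gV^2}+o(1)\Big).$$

By Cauchy–Schwarz, the maximum in (18) is at most $\exp(n\ell^2/V^2+4h\eta+o(1))$. Since $f$ has mean $\mathbb P(\mathcal E)\to1$, it follows that
$$\|f-1\|_2^2\le e^{4h\eta}-1+o(1).$$
The distance in the Claim is at most $\|f-1\|_2+\mathbb P(\mathcal E^c)$. Let $N\to\infty$ and then $\eta\to0$. ∎

## 7. Proof of Theorem 4

We use the truncated second-moment approach of Miller and Peres [MP]. The clothesline allows us to evaluate the second moment inside the cutoff window.

Start the lazy walk at $0$, with all lamps equal to $+1$. All probabilities in this section refer to this start. Given $X$, the lamps at time $t$ are $+1$ on $U_t$, and are independent and uniform elsewhere. Put
$$\kappa=e^{-\gamma},\qquad p=\kappa V^{-1/2},\qquad t'=t-b.$$
Take the clothesline $\mathcal C$ with horizon $t'$. Write $a(B)=\mathbb P(B\subset U_{t'}\mid\mathcal C)$ and $a(x)=a(\{x\})$.

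### Step 1. A typical event

By Lemma 5(c), both $\mathbb E|U_{t'}|$ and $\mathbb E|U_t|$ are asymptotic to $pV$. Combining this with (7) for $m=2$ gives
$$\mathbb E\sum_x(a(x)-p)^2\to0.$$
Hence $\sum_xa(x)^2\to\kappa^2$ and $\sum_xa(x)/(pV)\to1$ in probability.

By conditional independence, $\operatorname{Var}(|U_{t'}|\mid\mathcal C)\le CL^d\sum_xa(x)$. Also $\mathbb E|U_{t'}\setminus U_t|=o(pV)$. Therefore
$$p\,|U_t|\to\kappa^2\quad\text{in probability.}\tag{19}$$

Define
$$\Theta=\sum_{\operatorname{dist}(x,y)\le3L}a(x)^2a(y)^2+\sum_{0<\operatorname{dist}(x,y)\le3L}a(\{x,y\})^2.$$
By (7) and (C1), $\mathbb E\Theta\le CVL^d(p^4+p^{2/\alpha_*})\to0$. So, for some $\eta_N\to0$, the $\mathcal C$-measurable event
$$\mathcal E_1=\Big\{\sum_xa(x)^2\le\kappa^2+\eta_N,\ \ \Theta\le\eta_N\Big\}$$
has probability tending to $1$.

Let $\mathcal E_2$ be the event that $U_{t'}$ contains no five-point set of diameter at most $4L$. By (C2),
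$$\mathbb P(\mathcal E_2^c)\le CVL^{4d}p^{5/(1+4r)}\to0.$$
Put $\mathcal E=\mathcal E_1\cap\mathcal E_2$. This event depends only on the path up to time $t'$.

### Step 2. The overlap of two copies

Let primes on $X,U,a,\Theta,\mathcal E$ refer to an independent copy of the walk, and let $W=|U_{t'}\cap U'_{t'}|$. We claim that
$$\limsup\mathbb E\big[2^W;\ \mathcal E\cap\mathcal E'\big]\le e^{\kappa^2}.\tag{20}$$

Condition on both clotheslines and assume $\mathcal E_1\cap\mathcal E_1'$. Then $W$ is a sum of indicators with dependence range $2L$. By Cauchy–Schwarz, its mean satisfies
$$\mu=\sum_xa(x)a'(x)\le\kappa^2+\eta_N,$$
and its Chen–Stein terms satisfy $b_1+b_2\le\sqrt{\Theta\Theta'}\le\eta_N$. So $W$ is within $C\eta_N$ of Poisson$(\mu)$ in total variation.

To control large values of $W$, partition $\mathbb T$ into a grid of boxes with side lengths between $3L$ and $4L$. Colour the boxes with $3^d$ colours so that touching boxes, including diagonally touching ones, have different colours.

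Let $W_Q$ be the contribution of the box $Q$ to $W$. These variables are independent within each colour. On $\mathcal E_2$, each is at most $4$. Hölder's inequality over the colours gives
$$\mathbb E[4^W;\mathcal E_2]\le\prod_Q\Big(\mathbb E\,4^{3^d\min(W_Q,4)}\Big)^{3^{-d}}\le\prod_Q(1+C\,\mathbb EW_Q)\le e^{C\mu}.$$

A Poisson$(\mu)$ variable $P$ satisfies $\mathbb E2^P=e^\mu$. Splitting according to whether $W\le j$, we obtain
$$\mathbb E[2^W;\mathcal E_2]\le e^\mu+C2^j\eta_N+2^{-j}e^{C\mu}.$$
Average over the clotheslines, let $N\to\infty$, and then let $j\to\infty$. This proves (20).

### Step 3. Comparison with biased coins

Work in $L^2$ of the uniform law on $\{\pm1\}^{\mathbb T}\times\mathbb T$. Restricted to $\mathcal E$, the law of the lamplighter walk at time $t$ has density
$$f(\sigma,x)=V\,\mathbb E\Big[\mathbf 1_{\mathcal E}\,\mathbf 1\{X_t=x\}\prod_{y\in U_t}(1+\sigma_y)\Big].$$
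We compare it with $f_0(\sigma,x)=\prod_{y\in\mathbb T}(1+p\sigma_y)$. This is the density of independent lamps of mean $p$ together with a uniform walker.

Use $U_t\subset U_{t'}$, apply (2) to the last $b$ steps, and then apply (20). This gives
$$\|f\|_2^2=V\,\mathbb E\big[\mathbf 1\{X_t=X'_t\}\,2^{|U_t\cap U'_t|};\ \mathcal E\cap\mathcal E'\big]\le e^{\kappa^2}+o(1).$$
By (19) and Fatou's lemma,
$$\langle f,f_0\rangle=\mathbb E\big[(1+p)^{|U_t|};\ \mathcal E\big]\ge e^{\kappa^2}-o(1).$$
Finally, $\|f_0\|_2^2=(1+p^2)^V\to e^{\kappa^2}$. Together, these three estimates give $\|f-f_0\|_2\to0$. Since $\mathbb P(\mathcal E)\to1$,
$$d^\diamond(t)=\tfrac12\|f_0-1\|_1+o(1).$$

Under the uniform law, the central limit theorem shows that $\log f_0$ converges in distribution to $\kappa Z-\kappa^2/2$, where $Z$ is standard normal. Since $f_0$ is bounded in $L^2$, it is uniformly integrable. Hence
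$$d^\diamond(t)\longrightarrow\tfrac12\,\mathbb E\big|e^{\kappa Z-\kappa^2/2}-1\big|=2\Phi(\kappa/2)-1.\qquad∎$$

**Remark.** I expect the range $\alpha>\alpha_c$ in Theorem 2 to be optimal for clusters of bounded diameter, but this is not proved here. Heuristically, for $\alpha<1/2$ correlated pairs appear at every fixed distance. For $\alpha<2/d$, the large-scale fluctuations of the walk's occupation density should exceed the Poisson fluctuations of $U_t$.

## References

[AGG] R. Arratia, L. Goldstein, L. Gordon. Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Probab.* 17 (1989).

[AP] C. Alves, S. Popov. Conditional decoupling of random interlacements. arXiv:1508.03405.

[B] D. Belius. Gumbel fluctuations for cover times in the discrete torus. *Probab. Theory Related Fields* 157 (2013).

[DE] A. Dvoretzky, P. Erdős. Some problems on random walk in space. *Proc. Second Berkeley Symposium* (1951).

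[LL] G. Lawler, V. Limic. *Random Walk: A Modern Introduction.* Cambridge University Press, 2010.

[MP] J. Miller, Y. Peres. Uniformity of the uncovered set of random walk and cutoff for lamplighter chains. *Ann. Probab.* 40 (2012).

[MS] J. Miller, P. Sousi. Uniformity of the late points of random walk on $\mathbb Z_n^d$ for $d\ge3$. arXiv:1309.3265.

[OS] S. Olesker-Taylor, P. Sousi. Chen–Stein method for the uncovered set of random walk on $\mathbb Z_n^d$ for $d\ge3$. arXiv:1911.05581.

[PR] Y. Peres, D. Revelle. Mixing times for random walks on finite lamplighter groups. *Electron. J. Probab.* 9 (2004).

[PRS] A. Prévost, P.-F. Rodriguez, P. Sousi. Phase transition for the late points of random walk. arXiv:2309.03192.

[PT] S. Popov, A. Teixeira. Soft local times and decoupling of random interlacements. *J. Eur. Math. Soc.* 17 (2015).
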